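# Free Fall of Poles in 2D Hydrodynamics with Free Surface: The Complete Set of Local Constants of Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-dimensional potential flow of a deep ideal fluid with a free surface, gravity and surface tension, described by a conformal map $z(w,t)$. Poles of $z_w$ outside the fluid are known to carry constants of motion: $4N-1$ real ones have been found for $N$ simple poles and $6N-1$ for $N$ double poles, with one more in each case at zero gravity. We show that the exact numbers are $8N-1$ and $14N-1$. For poles of arbitrary orders $m_j$ the number is $\sum_j(6m_j+2)-1$, where the orders must be even if surface tension is present. We construct these constants and prove that no other constant depends on finitely many expansion coefficients at the poles and at their reflections. Among the new laws is that the mirror image of each pole inside the fluid moves in exact free fall. We also find four complex invariants for a closed contour around branch cuts, where two were known. For zero surface tension we prove that poles persist for a finite time on any sheet, and we determine when another singularity can reach a pole.

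## 1. Introduction and basic equations

An ideal incompressible fluid of infinite depth is in potential motion, with gravity $g\in\mathbb R$ and surface tension coefficient $\alpha$. Let $z(w,t)$ map the lower half-plane of $w=u+iv$ conformally onto the fluid, and let $\Pi(w,t)$ be the complex potential. Both $z-w$ and $\Pi$ decay at infinity. We write $\bar h(w)=\overline{h(\bar w)}$. The projector $\hat P^+$ is given for $\operatorname{Im}w>0$ by

$$\hat P^+q(w)=\frac1{2\pi i}\int_{-\infty}^{\infty}\frac{q(u)\,du}{u-w},\tag{1.1}$$

and $\hat P^-=1-\hat P^+$. In the variables $R=1/z_w$, $V=iR\Pi_w$ of Dyachenko (2001), with $Q=\sqrt R$, the equations of motion are

$$z_t=iUz_w,\qquad \Pi_t=iU\Pi_w+ig(z-w)-\hat P^-E,\tag{1.2}$$

$$U=\hat P^-T,\qquad T=R\bar V+\bar RV,\qquad E=V\bar V-2i\alpha(Q_w\bar Q-Q\bar Q_w).\tag{1.3}$$

The functions $T$ and $E$ are real on the real axis. For $\alpha=0$, with $B=\hat P^-(V\bar V)$, these equations give

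$$R_t=i(UR_w-RU_w),\qquad V_t=i(UV_w-RB_w)+g(R-1).\tag{1.4}$$

The first of Eqs. (1.4) holds for every $\alpha$.

Zakharov & Dyachenko (2012) observed that at a pole $w=a(t)$ of $z_w$ in the upper half-plane, the residue of $z_w$ is constant, while the residue of $\Pi_w$ and the value $V(a)$ are linear in time. Dyachenko, Dyachenko, Lushnikov & Zakharov (2019), cited below as DDLZ, developed this by local series and simulations. They obtained two complex quantities for a simple pole and three for a double pole, and left the count for higher orders open. Zakharov (2016) asked whether such integrals form a complete set.

The residues extend to two integrals over closed contours (Zakharov 2016). Dyachenko, Dyachenko & Zakharov (2022) studied this pair for branch cuts and related it to the invariants of Tanveer (1993). Poles of $R$ and $V$ themselves are a different matter, treated by Lushnikov & Zakharov (2021). The use of complex singularities as conserved data goes back to the Hele-Shaw problem (Richardson 1972).

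The known constants involve only $z_w$ and $\Pi_w$. In this paper we also use $\bar z$ and the real potential $\Pi+\bar\Pi$. We show that a pole of order $m$ then carries $3m+1$ complex quantities whose evolution is closed and explicit, and that this list is complete. For $N$ poles of the same order, the numbers of independent, real, time-independent integrals are as follows.

| Order of the poles | DDLZ, $g\ne0$ | DDLZ, $g=0$ | Exact number of local integrals |
|---|---|---|---|
| $1$ (with $\alpha=0$) | $4N-1$ | $4N$ | $8N-1$ |
| $2$ | $6N-1$ | $6N$ | $14N-1$ |
| $m$ (even if $\alpha\neq0$) | open | open | $(6m+2)N-1$ |

For $g=0$ the last column assumes that $V\neq0$ at one pole at least.

The paper is organized as follows. Section 2 derives a local form of the equations, and Section 3 proves the persistence of poles for $\alpha=0$. The new constants are constructed in Section 4 for poles and in Section 5 for contours. Section 6 proves their independence and completeness. Section 7 treats collisions of singularities, and Section 8 discusses the results and their limits.

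## 2. Dynamic equations at fixed $z$ and their analytical continuation

Let $\mathcal H_r$ be the space of functions analytic in $\operatorname{Im}w<r$ with finite norm $\sup_{v<r}\|h(\cdot+iv)\|_{H^1(\mathbb R)}$. A *state* is a pair $(z,\Pi)$ such that $z-w,\Pi\in\mathcal H_r$ for some $r>0$, and

$$|z(w)-z(w')|\ge \mathrm{const}\,|w-w'|\quad\text{for } \operatorname{Im}w,\operatorname{Im}w'\le0,\tag{2.1}$$

with a positive constant. This condition survives perturbations that are small in $H^2(\mathbb R)$. Solutions are $C^1$ in $t$ with values in these spaces.

A state *carries a pole of order $m$ at $a$* if there is a path in the upper half-plane from the real axis to $a$ with the following properties:

- $R$ and $V$ continue analytically along the path;
- $R$ vanishes only at its end, where it has a zero of order $m$.

The path may end on any sheet. At $a$ the function $z_w$ has a pole of order $m$, and $\Pi_w$ has a pole of order at most $m$. As in DDLZ, $m$ is even when $\alpha\ne0$, so that $Q$ is analytic at $a$.

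A solution carries the pole over a time interval if, near each time, the continuation along a fixed path exists in discs of fixed radius and is $C^1$ in $t$. The germs obtained at the pole from these paths must agree at neighbouring times.

The functions $\bar z,\bar\Pi,\bar R,\bar V,\hat P^+T,\hat P^+E$ are analytic in the whole upper half-plane, and $\bar R\neq0$ there. Writing $\hat P^-=1-\hat P^+$ therefore continues Eqs. (1.2) along the path.

Introduce the operators

$$D=\partial_t-iU\partial_w,\qquad \partial_z=R\,\partial_w .$$

Since $Dz=0$, the operator $D$ is the time derivative at fixed $z$, and it commutes with $\partial_z$. Set

$$s=\bar z,\qquad \Psi=\Pi+\bar\Pi,\qquad G=-iV,\qquad f=i\bar V,\qquad \tau=\bar Q/Q .$$

Then $s_z=R/\bar R=\tau^{-2}$, $\Psi_z=G+fs_z$ and $E=fG+2i\alpha\tau_z$. As a function of $z$, $s$ is the Schwarz function of the surface.

Conjugating Eqs. (1.2) and using $U+\bar U=T$ and $\bar\Pi_w=fs_w$, we find

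$$Ds=-iTs_w=G-fs_z,\qquad D\bar\Pi=f\,Ds-ig(s-w)-\hat P^+E.\tag{2.2}$$

When we add $D\Pi=ig(z-w)-\hat P^-E$, the projectors cancel. The result is

$$Ds=\Psi_z-2fs_z,\tag{2.3}$$

$$D\Psi=ig(z-s)-f^2s_z-2i\alpha\tau_z.\tag{2.4}$$

These are the kinematic and dynamic boundary conditions with $z$ as the independent variable. For $g=\alpha=0$ they are equivalent to the implicit complex equations in Zakharov (2016). They are local, so they hold for periodic waves as well.

Let $\phi_t$ be the local flow of $\dot w=-iU(w,t)$ near a pole. Since $DR=-iU_wR$, this flow transports the zero of $R$ without changing its order. In particular

$$\dot a=-iU(a).\tag{2.5}$$

## 3. Persistence of poles for zero surface tension

The series arguments of earlier work assume that $R$ and $V$ stay analytic at the pole. We first prove that they do. Analytic solutions near the real axis are classical (Ovsyannikov 1973; see also Castro *et al.* 2013). Here the same method is applied along the paths.

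**Theorem 1.** *Let $\alpha=0$ and $g\in\mathbb R$. Suppose that a state carries finitely many poles, of any orders and on any sheets. Then it is the initial value of a solution that carries these poles for $|t|<t_0$, with some $t_0>0$.*

*Proof.* Let $\mathcal X_r$ consist of those $h\in\mathcal H_r$ that continue along the given paths as uniformly bounded functions in the discs of radius $r$ centred on the paths. Its norm $\|\cdot\|_r$ is the $\mathcal H_r$ norm plus the supremum over these discs. The $\mathcal X_r$ are Banach spaces, and for $r'<r$

$$\|h_1h_2\|_r\le C\|h_1\|_r\|h_2\|_r,\qquad \|h_w\|_{r'}\le \frac{C\|h\|_r}{r-r'}.$$

For small $r_0$ the initial value $\mathbf h_0$ of $\mathbf h=(R-1,V)$ lies in $\mathcal X_{r_0}^2$.

We claim that

$$\|\hat P^-(h_1\bar h_2)\|_r\le C\|h_1\|_r\|h_2\|_r.\tag{3.1}$$

The product $h_1\bar h_2$ obeys this bound in $H^1$ on every line $\operatorname{Im}w=v$ with $|v|<r$. The projectors are Fourier multipliers, so they commute with vertical shifts. This gives the bound in $\mathcal H_r$ for $\hat P^-(h_1\bar h_2)$ and for the conjugate of $\hat P^+(h_1\bar h_2)$.

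Hence $\hat P^+(h_1\bar h_2)$ and $\bar h_2$ are bounded in $\operatorname{Im}w>-r$, which contains all the discs. On the discs we use $\hat P^-(h_1\bar h_2)=h_1\bar h_2-\hat P^+(h_1\bar h_2)$, and (3.1) follows.

Now $U=V+\hat P^-[(R-1)\bar V+V(\bar R-1)]$ and $B=\hat P^-(V\bar V)$. So Eqs. (1.4) read $\mathbf h_t=\mathcal F(\mathbf h)$, where, on a ball about $\mathbf h_0$ and for $0<r'<r\le r_0$,

$$\|\mathcal F(\mathbf h)-\mathcal F(\tilde{\mathbf h})\|_{r'}\le \frac{C\|\mathbf h-\tilde{\mathbf h}\|_r}{r-r'},\qquad \|\mathcal F(\mathbf h_0)\|_{r'}\le\frac{C}{r_0-r'}.$$

Under these hypotheses the abstract Cauchy–Kovalevskaya theorem (Nishida 1977) gives $\beta>0$ and a unique solution in the ball that is $C^1$ with values in $\mathcal X_r^2$ for $|t|<\beta(r_0-r)$.

Fix a small $r$. For small $|t|$, $R$ stays away from zero in $\operatorname{Im}w<r$, and also along the paths outside small discs about their ends. Inside these discs its zeros are transported by $\phi_t$.

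Finally we recover $z$ and $\Pi$ by integrating $z_t=iU/R$ and $\Pi_t=UV/R-B+ig(z-w)$ in time. Eqs. (1.4) preserve the relations $z_w=1/R$ and $\Pi_w=-iV/R$, and (2.1) persists by continuity. ∎

## 4. New constants of motion for poles of arbitrary order

Consider a pole of order $m$, with $\sigma=w-a$ and $c=\operatorname{Res}_az_w$. Fix a branch of $\log\sigma$. Then $z=c\log\sigma+\sigma^{1-m}h(\sigma)$ with $h$ analytic. We use the classical normal form of a meromorphic differential, that is, a local coordinate $\xi$ in which

$$z=c\log\xi\quad(m=1),\qquad z=\xi^{1-m}+c\log\xi\quad(m\ge2).\tag{4.1}$$

To construct it, put $\log\xi=\log\sigma+\lambda(\sigma)$. Eq. (4.1) becomes $c\lambda=h$ for $m=1$, and $e^{(1-m)\lambda}+c\sigma^{m-1}\lambda=h$ for $m\geq2$. In the second case $h(0)\neq0$. The implicit function theorem then gives a unique analytic $\lambda$, once $\lambda(0)$ has been chosen from a discrete set. We make this choice continuously in time.

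The flow $\phi_t$ preserves $z$, so it carries (4.1) into itself. Therefore

$$\dot c=0,\qquad D\xi=0 .$$

Thus $D$ simply differentiates in time the coefficients of the expansions

$$s=\sum_{k\ge0}s_k\xi^k,\qquad \Psi=\gamma\log\xi+\sum_{k\ge1-m}p_k\xi^k.\tag{4.2}$$

Here $\gamma=\operatorname{Res}_a\Pi_w$, and $s_1\ne0$ because $s_w\ne0$. We call the $3m+1$ complex numbers

$$c,\quad\gamma,\quad p_{1-m},\dots,p_{m-1},\quad s_0,\dots,s_{m-1}\tag{4.3}$$

the *reduced variables* of the pole. We write $h_1\equiv h_2$ if $h_1-h_2$ is analytic at $\xi=0$ and is $O(\xi^m)$.

**Theorem 2.** *Let a solution carry a pole of order $m$ over a time interval containing $t=0$. Then the reduced variables obey the closed autonomous system*

$$\dot c=0,\qquad Ds\equiv\Psi_z,\qquad D\Psi\equiv ig(z-s)-2i\alpha\,\partial_z\big(s_z^{-1/2}\big).\tag{4.4}$$

*Define*

$$X=s-t\Psi_z+\tfrac i2gt^2,$$

$$Y=\Psi-igt(z-s)-\tfrac i2gt^2\Psi_z-\tfrac16g^2t^3+4i\alpha t\,\partial_z\frac1{\sqrt{s_z}+\sqrt{X_z}},\tag{4.5}$$

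*where $\sqrt{s_z}=1/\tau$, and $\sqrt{X_z}$ is the branch continuous in $t$ that equals $\sqrt{s_z}$ at $t=0$. Then $X\equiv s|_{t=0}$ and $Y\equiv\Psi|_{t=0}$.*

*Hence there are $3m+1$ complex constants of motion: $c$, the coefficients of $1,\dots,\xi^{m-1}$ in $X$, and the coefficients of $\log\xi,\xi^{1-m},\dots,\xi^{m-1}$ in $Y$.*

*Proof.* By (4.1),

$$\partial_z=\frac{\xi^m}{1-m+c\,\xi^{m-1}}\,\partial_\xi ,\tag{4.6}$$

including the case $m=1$. So $h_z\equiv0$ for every analytic $h$. Since $s$ and $f$ are analytic, the terms containing $f$ drop out of Eqs. (2.3) and (2.4). This gives (4.4).

To see that the system is closed, note first that $\Psi_z$ modulo $\xi^m$ depends only on $c$ and on $\Psi$ modulo $\xi^m$. If $\alpha\ne0$, then $m$ is even and $\tau$ has a pole of order $m/2\le m-1$. Hence $\tau_z$ is analytic. Changing $s$ by $O(\xi^m)$ multiplies $s_z$ by $1+O(\xi^{m-1})$. This changes $\tau$ by an analytic function, and so leaves $\tau_z$ unchanged modulo $\xi^m$.

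Now apply $\partial_z$ to the last of Eqs. (4.4). Both $s$ and $\tau_z$ are analytic, so

$$D\Psi_z\equiv ig.\tag{4.7}$$

It follows that $DX\equiv0$, and that

$$s(t')\equiv s(0)+t'\Psi_z(0)+\tfrac i2gt'^2.\tag{4.8}$$

Let $Y_0$ be $Y$ without its last term. Eqs. (4.4) and (4.7) give $DY_0\equiv-2i\alpha\tau_z$, which completes the proof for $\alpha=0$.

For $\alpha\ne0$, Eq. (4.8) shows that $s_z(t')=A_0+t'A_1$ up to a factor $1+O(\xi^{m-1})$, with $A_0,A_1$ independent of time. We have

$$\int_0^t\frac{dt'}{\sqrt{A_0+t'A_1}}=\frac{2t}{\sqrt{A_0+tA_1}+\sqrt{A_0}} .$$

The leading coefficient of the denominator is proportional to $\sqrt{s_1(t)}+\sqrt{s_1(0)}$. It is nonzero, because $s_1$ moves along a segment that avoids zero. As above, factors $1+O(\xi^{m-1})$ have no effect modulo $\xi^m$ after $\partial_z$ is applied. So the last term of $Y$ is congruent to $2i\alpha\int_0^t\tau_z\,dt'$, and $Y\equiv\Psi|_{t=0}$. ∎

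The lowest coefficient has a direct physical meaning. Call $Z(t)=z(\bar a(t),t)=\overline{s_0}$ the *mirror point* of the pole. It lies inside the fluid. Put $V_0=V(a)$, so that $\Psi_z=-iV_0$ at the pole.

**Corollary.** *For a pole of any order, the mirror point is in free fall:*

$$Z(t)=Z(0)+i\,\overline{V_0(0)}\,t-\tfrac i2gt^2.\tag{4.9}$$

This is the constant term of (4.8). It integrates Eq. (2.5): the pole is located from the instantaneous conformal map as $\bar a=z^{-1}(Z(t),t)$. It also shows that the fluid must contain the point (4.9) for as long as the pole persists. DDLZ observed a disc of fluid rising at nearly constant speed for $g=0$. For their data, Eq. (4.9) says that the mirror points rise at exactly constant speed.

**Simple poles** ($\alpha=0$). Here $\gamma=-icV_0$, $s_0=\bar z(a)$ and $p_0=\lim_{w\to a}(\Pi+\bar\Pi+iV_0z)$. Eqs. (4.4) become

$$\dot c=0,\qquad \dot V_0=-g,\qquad \dot s_0=-iV_0,\qquad \dot p_0=-igs_0.\tag{4.10}$$

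The first two equations are those of DDLZ. For $g\neq0$ the other two give the time-independent integrals

$$s_0-\frac{iV_0^2}{2g},\qquad p_0-is_0V_0-\frac{V_0^3}{3g}.$$

**Double poles.** With $\tau_{-1}=(-s_1)^{-1/2}$ denoting the coefficient of $1/\xi$ in $\tau$, Eqs. (4.4) become

$$\begin{aligned}&\dot c=0,\qquad \dot\gamma=igc,\qquad \dot p_{-1}=ig,\\ &\dot s_0=p_{-1},\qquad \dot s_1=cp_{-1}-\gamma,\\ &\dot p_0=-igs_0-2i\alpha\tau_{-1},\qquad \dot p_1=-igs_1-2i\alpha c\,\tau_{-1}.\end{aligned}\tag{4.11}$$

The first line is equivalent to the three laws of DDLZ. The remaining four equations are new.

As a check, consider the capillary wave of Crapper (1957), with speed $c_*$ and $g=0$:

$$z_w=\left(\frac{1-Ae^{-i(w-c_*t)}}{1+Ae^{-i(w-c_*t)}}\right)^2,\qquad \Pi=c_*(z-w),\qquad 0<A<1.$$

At its double pole $c=0$, $p_{-1}=c_*$, $\dot a=c_*$ and $p_0=c_*(s_0-2a)$. Hence $\dot p_0=-c_*^2$. Also $Q=i\tan(\sigma/2)$ and $\bar Q(a)=(1-A^2)/(1+A^2)$, so $\tau_{-1}=\tau_z(a)=-\tfrac i2\bar Q(a)$. The equation for $p_0$ gives

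$$c_*^2=\alpha\,\frac{1-A^2}{1+A^2},$$

which is Crapper's nonlinear dispersion relation.

## 5. Four constants of motion for every closed contour

The laws (4.10) do not require an isolated singularity. Let $\Gamma$ be a closed contour in the upper half-plane, reached by continuation along a path. Assume that near $\Gamma$ the functions $R\neq0$ and $V$ are analytic, single-valued and $C^1$ in $t$. If $\alpha\neq0$, assume the same of $Q$. The contour may enclose arbitrary singularities.

Let $z_*$ be the value of $z$ at the starting point of $\Gamma$, and define

$$I_1=\oint_\Gamma dz,\quad I_2=\oint_\Gamma d\Pi,\quad I_3=\oint_\Gamma \bar z\,dz,\quad I_4=\oint_\Gamma\Psi\,dz-I_2z_*-\tfrac12I_1I_2.$$

**Theorem 3.** *These integrals satisfy*

$$\dot I_1=0,\qquad \dot I_2=igI_1,\qquad \dot I_3=I_2,\qquad \dot I_4=-igI_3.\tag{5.1}$$

*Proof.* All four are unchanged by deformations of $\Gamma$. For $I_4$ this holds because moving the starting point changes $\oint\Psi\,dz$ by $I_2\,dz_*$. We may therefore move $\Gamma$ with velocity $-iU$. Then $z_*$ is constant, and $d/dt$ acts on the integrands as $D$.

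The functions $s$, $f$ and $\bar\Pi$ are analytic in the upper half-plane, so $\oint f\,ds=\oint f^2ds=\oint d\bar\Pi=0$. The equation $Dz=0$ gives $\dot I_1=0$, and Eq. (2.3) gives $\dot I_3=I_2$.

On the right of Eq. (2.4) only $igz$ is multivalued, so $\dot I_2=igI_1$. Finally, since $\oint d\tau=0$,

$$\frac d{dt}\oint\Psi\,dz=ig\oint z\,dz-igI_3=ig\left(z_*I_1+\tfrac12I_1^2\right)-igI_3,$$

which gives the last equation. ∎

The laws for $I_1$ and $I_2$ are the known ones. The two additional constants are

$$I_3-tI_2+\tfrac i2gt^2I_1,\qquad I_4+igtI_3-\tfrac i2gt^2I_2-\tfrac16g^2t^3I_1 .$$

Their integrands are complex continuations of the classical densities of mass and momentum (Benjamin & Olver 1982). Around a simple pole, $(I_1,I_2,I_3,I_4)=2\pi ic\,(1,-iV_0,s_0,p_0)$.

## 6. Independence and completeness of the constants of motion

Consider states carrying poles of fixed orders $m_1,\dots,m_N$ at distinct points $a_1,\dots,a_N$, and let $n\ge\max m_j$. The *local data of order $n$* consist of:

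- the points $a_j$;
- the coefficients of $z,\Pi,\bar z,\bar\Pi$ at each $a_j$ up to $\sigma^n$, including those of $\log\sigma$.

The coefficients of $\bar z,\bar\Pi$ are the conjugate Taylor coefficients of $z,\Pi$ at $\bar a_j$.

A *local integral* is a real $C^1$ function $F$ of $t$ and of these data, defined on an open set, with the following property. Its time derivative $\dot F$, computed from Eqs. (1.2), vanishes at every state whose data lie in that set. For $\alpha=0$, Theorem 1 shows that this is the same as being constant along solutions. The real and imaginary parts of all the constants of DDLZ are local integrals.

**Theorem 4.** *The constants of Theorem 2, taken over all the poles, are functionally independent. Every local integral of any order is locally a function of them.*

*Consequently there are exactly*

$$\sum_{j=1}^N(6m_j+2)-1$$

*independent real local integrals that do not contain $t$. This count holds near any data if $g\ne0$, and near any data with some $V(a_j)\ne0$ if $g=0$.*

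We need two lemmas. Let $\mathcal E$ be the class of entire functions $\int_0^\infty\hat\varphi(k)e^{-ikw}dk$ with $\hat\varphi\in C_c^\infty(0,\infty)$. It is closed under multiplication by polynomials and by $e^{-i\kappa w}$ with $\kappa\ge0$.

Choose $\varphi_0\in\mathcal E$ that is nonzero at all $a_j$ and $\bar a_j$. By Hermite interpolation, polynomial multiples of $\varphi_0$ realize any finite set of Taylor coefficients at these points. The interpolant depends linearly on the coefficients.

**Lemma 1.** *Take any state and any distinct points $a_j$ in the upper half-plane. At each $a_j$ prescribe expansions of $z$ and $\Pi$ up to $\sigma^n$, corresponding to a pole of order $m_j$. Then every Sobolev neighbourhood of the state contains a state that carries poles with these expansions and has the same Taylor coefficients at $\bar a_j$ up to order $n$.*

*Proof.* We treat $z-w$; the argument for $\Pi$ is the same. First approximate $z-w$ by an element of $\mathcal E$, and fix paths to the $a_j$ that avoid the other poles. For each $j$, add the decaying primitive of

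$$q(w)\,\varphi_0(w)\,e^{-i\kappa(w-a_j)}(w-a_j)^{-m_j},$$

where the polynomial $q$, of degree less than $m_j$, produces the required principal part.

The coefficients of $q$ grow at most polynomially in $\kappa$, while the exponential has modulus $e^{-\kappa\operatorname{Im}a_j}$ on the real axis. The spectrum of the function lies in $k\ge\kappa$. So its primitive tends to zero in every Sobolev norm as $\kappa\to\infty$.

Next, correct the regular part at each $a_j$ by adding

$$q(w)\,\varphi_0(w)\,e^{-i\kappa(w-a_j)}\prod_{l\ne j}(w-a_l)^{n+1},$$

with a new $q$ of degree at most $n$ and a larger $\kappa$. This term is small for the same reason. Then remove the small errors at the $\bar a_j$ by Hermite interpolation with zero data at the $a_j$.

The resulting $z_w$ is meromorphic in the plane, so a small deformation of the paths avoids its zeros. ∎

The coefficients at $\bar a_j$ can be varied by adding small elements of $\mathcal E$. Together with Lemma 1, this shows that *the set of attainable local data is open*.

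**Lemma 2.** *Let $\mathcal P\neq0$ be a polynomial, and let $W$ be bounded and continuous on $\mathbb R$. If $\int W|\chi_u|^2du=0$ for all $\chi\in\mathcal P\mathcal E$, then $W=0$.*

*Proof.* Take $\chi=\mathcal P\varphi\,e^{-i\kappa w}$, with $\hat\varphi\in C_c^\infty(\mathbb R)$ and $\kappa$ large. Dividing by $\kappa^2$ and letting $\kappa\to\infty$ gives $\int W|\mathcal P\varphi|^2du=0$. Such $\varphi$ are dense in the Schwartz space, so $W=0$. ∎

*Proof of Theorem 4.* At each pole write $\lambda=\sum\lambda_k\sigma^k$ and $\bar\Pi=\sum b_k\xi^k$. By the construction of $\xi$, the local data of order $n$ are related by a triangular, locally invertible change of variables to

$$(a,\lambda_0,\dots,\lambda_{n+m-1}),\qquad (b_0,\dots,b_n),\qquad (c,\gamma,p_{1-m},\dots,p_n,s_0,\dots,s_n).\tag{6.1}$$

The reduced variables are thus part of a coordinate system on an open set. The constants of Theorem 2 are their initial values under the flow (4.4), so they are independent.

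Now let $F$ be a local integral. We work in a product neighbourhood in the coordinates (6.1).

*Step 1: $F$ does not depend on $a$, $\lambda_k$ or $b_k$.* Eq. (2.5) and $D\xi=0$ give

$$\dot a=-iU(a),\qquad \lambda_t=i\,[U-U(a)]\,(\sigma^{-1}+\lambda_\sigma).$$

So the time derivatives of the first group in (6.1) are an invertible linear image of the Taylor coefficients of $U=T-\hat P^+T$ up to order $n+m$.

By (2.2), the derivatives $\dot b_k$ are local terms plus an invertible linear image of the Taylor coefficients of $\hat P^+E$ up to order $n$. By (2.3) and (2.4), the derivatives of the third group are local. Using (1.1), we obtain

$$0=\dot F=F_{\rm loc}+\int_{-\infty}^\infty(MT+\Lambda E)\,du.\tag{6.2}$$

Here $F_{\rm loc}$ depends only on $t$ and on local data of some finite order $L\geq n$. The functions $M$ and $\Lambda$ are real parts of finite linear combinations of $(u-a_j)^{-k-1}$, with coefficients determined by $t$ and the data of order $n$.

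By uniqueness of partial fractions, $M=0$ if and only if the gradient of $F$ in the first group vanishes. Likewise $\Lambda=0$ if and only if its gradient in the second group vanishes.

Put $\mathcal P=\prod_j[(w-a_j)(w-\bar a_j)]^{L+1}$. Replace $(z,\Pi)$ by $(z+\epsilon\zeta,\Pi+\delta\chi)$, with $\zeta,\chi\in\mathcal P\mathcal E$ and small real $\epsilon,\delta$. This is again a state carrying the same poles, and $F_{\rm loc}$, $M$, $\Lambda$ are unchanged. On the real axis

$$T=-2|R|^2\operatorname{Im}\Pi_u,\qquad E=|R|^2|\Pi_u|^2+2i\alpha\tau_z,$$

and $\tau_z$ does not depend on $\Pi$.

The coefficient of $\delta^2$ in (6.2) at $\epsilon=0$ gives $\int\Lambda|R|^2|\chi_u|^2du=0$. By Lemma 2, $\Lambda=0$. The coefficient of $\epsilon\delta$ then gives

$$\int M|R|^2\operatorname{Re}(R\zeta_u)\operatorname{Im}\chi_u\,du=0.$$

We may replace $\zeta$ by $i\zeta$ and $\chi$ by $i\chi$, so $\int M|R|^2\,\overline{R\zeta_u}\,\chi_u\,du=0$. Taking $\zeta=\chi$ and applying Lemma 2 gives $M=0$.

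*Step 2: $F$ does not depend on $s_k$ or $p_k$ with $k\ge m$.* Keep $z$ fixed. Add to $\Pi$ a small element of $\mathcal E$ that changes the Taylor coefficients of $\bar\Pi$ at one pole but leaves the expansions of $\Psi$ unchanged up to order $L$. This is possible by Hermite interpolation at $a_j$ and $\bar a_j$.

Then $f=\bar\Pi_w/s_w$ ranges over an open set modulo $\xi^n$, while by Step 1 the gradient of $F$ stays fixed. By (2.3) and (2.4), $\dot F$ depends on $f$ only through

$$-2\,d_sF[fs_z]-d_pF[f^2s_z].$$

Here $d_sF$ and $d_pF$ are the differentials of $F$ in the $s_k$ and $p_k$, viewed as real-linear functionals on Taylor series modulo $\xi^{n+1}$.

This expression is a polynomial in the real and imaginary parts of the coefficients of $f$, and it is constant on an open set. So its linear and quadratic parts both vanish identically. Now $s_z$ is $\xi^m$ times an analytic function that is nonzero at the pole, and every series is a difference of two squares. Hence $d_sF$ and $d_pF$ vanish on all multiples of $\xi^m$.

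*Step 3.* We have shown that $F$ depends only on $t$ and the reduced variables. It is constant along the flow (4.4), so it is a function of their initial values.

If $F$ does not contain $t$, it is a first integral of an analytic vector field in $d=\sum(6m_j+2)$ real dimensions. Conversely, every such first integral is a local integral. Since $\dot V_0=-g$ and $\dot s_0=-iV_0$, the field is nonzero under the stated conditions. By the rectification theorem it has exactly $d-1$ independent first integrals locally. ∎

## 7. Collisions of poles with other singularities

DDLZ observed poles being absorbed into branch cuts and left the process open. The coefficient $s_1$ of (4.2) controls whether another singularity can actually reach a pole.

**Theorem 5.** *Let $\alpha=0$. Suppose that a solution exists for $0\le t\le t_*$ and carries a pole for $0\le t<t_*$. Suppose also that the point $Z(t_*)$ given by (4.9) lies in the interior of the fluid. Then $s_1(t)$ has a limit as $t\to t_*$. If this limit is nonzero, $R$ and $V$ are analytic and uniformly bounded in a disc of fixed radius about $a(t)$ for $0\le t<t_*$.*

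*Proof.* Regard $\bar\Pi$ and $f$ as functions of $(s,t)$, analytic in the reflected fluid domain. Let $f_t$ and $f_s$ be the partial derivatives of $f$ in these variables. By compactness, $f$, $f_t$ and $f_s$ are bounded on discs of fixed radius about $s_0(t)$ for $0\le t\le t_*$.

Eqs. (2.2) and (2.4) give $D\Pi=ig(z-s)-\bar\Pi_t|_s-fG$. Applying $\partial_z$, we obtain the system

$$Ds=G-fs_z,\qquad DG=ig-fG_z-(ig+f_t+Gf_s)\,s_z.$$

Put $\mathbf W=(s-s_0,\ G+iV_0)=\sum_{k\ge1}\mathbf W_k(t)\xi^k$, and let $W^{(2)}$ be its second component. By (4.6), the system takes the form

$$\mathbf W_t=\mathsf A(t,\xi,\mathbf W)\,\xi\mathbf W_\xi+(W^{(2)},0).$$

The matrix $\mathsf A$ is analytic and bounded for $|\xi|,|\mathbf W|<\rho$, with some $\rho>0$, uniformly in $t$.

Let $S_K=\sum_{k=1}^K|\mathbf W_k|r^k$, where $r=r_0e^{-Ct}$ and $r_0\le\rho/2$. Suppose that $S_K\le\rho/2$. By Cauchy's inequalities, the Taylor coefficients of $\mathsf A(t,\xi,\mathbf W(\xi))$ up to order $K$, weighted by $r^k$, have sum bounded independently of $K$ and $r_0$. Take $C$ to be this bound. Then

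$$\dot S_K\le\Big(C+\frac{\dot r}r\Big)\sum_{k=1}^Kk|\mathbf W_k|r^k+S_K=S_K .$$

Choose $r_0$ so small that $e^{t_*}S_\infty(0)<\rho/2$. The bound $S_K<\rho/2$ then holds for all $K$ and all $t<t_*$. So $s$ and $G$ are analytic and uniformly bounded in $|\xi|<r_0e^{-Ct_*}$. In particular $\dot s_1$ is bounded, and $s_1$ has a limit.

If the limit is nonzero, the map $\xi\mapsto s$ is invertible on a disc of fixed size. So is the map $w\mapsto s$ near $a(t)$, because the mirror point stays in the interior of the fluid. The formulas $R=\bar R\,s_z$ and $V=iG$ complete the proof. ∎

For $m\ge2$, Eq. (4.8) shows that $s_1$ is a linear function of time, with $\dot s_1$ proportional to $V_w(a)$. Under the hypotheses of Theorem 5 there is thus at most one possible collision time, $t=-s_1(0)/\dot s_1(0)$, and it is known from the initial data. No collision is possible if this number is not real, or if $V_w(a)=0$. If it is real, the pole cannot be carried through that time, since $s_1\ne0$ at every pole.

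## 8. Conclusion and Discussion

A pole of $z_w$ of order $m$ carries exactly $3m+1$ complex local constants of motion, given by $c$ and Eqs. (4.5). They arise because the Schwarz function and the real potential obey closed equations modulo $R$. The mirror point of the pole is in free fall, and four of the laws extend to contours around arbitrary singularities.

These constants constrain the physical flow less than their number suggests. Take any state and distinct interior points $Z_j$ of its fluid, and put $\bar a_j=z^{-1}(Z_j)$. Choose any reduced variables with $s_0=\overline{Z_j}$, subject to $c\ne0$ for $m=1$ and $s_1\neq0$ for $m\ge2$.

For $m\ge2$ the equation $\bar z(w)=\sum_{k<m} s_k\xi^k$ defines $\xi(w)$, and for $m=1$ we may take $\xi=w-a_j$. Eqs. (4.1) and (4.2) then prescribe expansions of $z$ and $\Pi$ at $a_j$. By Lemma 1, these values are attained arbitrarily close to the given state in any Sobolev norm.

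So, up to arbitrarily small errors, the values of the constants at a given time say only that the mirror points lie in the fluid. In particular the constants are not continuous on Sobolev phase space and have no Fréchet variational derivatives there. For this reason we make no claim about their Poisson brackets or about complete integrability.

Two limits of the results should be stated. First, persistence is proved only for $\alpha=0$ and for a finite time. For $\alpha\neq0$, Theorems 2 and 3 apply to every solution that carries the poles or contours, and Theorem 4 holds as stated. We do not prove that general data with poles of even order produce such solutions. Second, Theorem 4 classifies local integrals only, and says nothing about nonlocal ones such as the energy.

## References

Benjamin, T. B. & Olver, P. J. 1982 Hamiltonian structure, symmetries and conservation laws for water waves. *J. Fluid Mech.* **125**, 137–185.

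Castro, A., Córdoba, D., Fefferman, C., Gancedo, F. & Gómez-Serrano, J. 2013 Finite time singularities for the free boundary incompressible Euler equations. *Ann. Math.* **178**, 1061–1134.

Crapper, G. D. 1957 An exact solution for progressive capillary waves of arbitrary amplitude. *J. Fluid Mech.* **2**, 532–540.

Dyachenko, A. I. 2001 On the dynamics of an ideal fluid with a free surface. *Dokl. Math.* **63**, 115–117.

Dyachenko, A. I., Dyachenko, S. A., Lushnikov, P. M. & Zakharov, V. E. 2019 Dynamics of poles in two-dimensional hydrodynamics with free surface: new constants of motion. *J. Fluid Mech.* **874**, 891–925; arXiv:1809.09584.

Dyachenko, A. I., Dyachenko, S. A. & Zakharov, V. E. 2022 Free surface in two-dimensional potential flow: singularities, invariants and virtual fluid. *J. Fluid Mech.*, doi:10.1017/jfm.2022.911; arXiv:2109.13159.

Lushnikov, P. M. & Zakharov, V. E. 2021 Poles and branch cuts in free surface hydrodynamics. *Water Waves* **3**; arXiv:1911.11609.

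Nishida, T. 1977 A note on a theorem of Nirenberg. *J. Differential Geom.* **12**, 629–633.

Ovsyannikov, L. V. 1973 *Dinamika Sploshnoi Sredy* **15**, 104–125 (in Russian).

Richardson, S. 1972 Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel. *J. Fluid Mech.* **56**, 609–618.

Tanveer, S. 1993 Singularities in the classical Rayleigh–Taylor flow: formation and subsequent motion. *Proc. R. Soc. Lond. A* **441**, 501–525.

Zakharov, V. E. 2016 Free-surface hydrodynamics in conformal variables: are equations of free-surface hydrodynamics on deep water integrable? arXiv:1604.04778.

Zakharov, V. E. & Dyachenko, A. I. 2012 Free-surface hydrodynamics in the conformal variables. arXiv:1206.2046.
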